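# Dyson-map driven RPA transitions beyond the low-occupation regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the transition amplitudes of the time-dependent non-Hermitian Schütte-Da Providência model at finite shell degeneracy $2\Omega$ with those of its random phase approximation (RPA). Retaining the coupling between the two RPA branches, we find that the Dyson map creates phonons in pairs, one in each branch, with a resonance at the sum of the signed RPA frequencies. We then prove that every amplitude between fixed phonon states has an asymptotic expansion in $1/\Omega$ to all orders, whose leading term is the RPA amplitude. For periodic driving of duration $T$, with diagonalisable monodromy and largest Floquet exponent $\mu$, the expansion is uniform for $(1+T)e^{\mu T}\le(2\Omega)^{1-\varepsilon}$. At resonance the RPA probabilities therefore keep a relative error $O(T/\Omega)$ up to almost twice the Ehrenfest time, when the occupation predicted by the RPA is nearly of order $\Omega^2$. An explicit protocol shows that neither the error nor the time scale can be improved. The expansion also holds with a parametric cavity drive.

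## 1 Introduction

Fring and Reboiro recently proposed that a time-dependent Dyson map can excite the collective modes of a non-Hermitian Schütte-Da Providência model [1]. They reduced its Hermitian counterpart by the random phase approximation (RPA) and represented each of the two branches by an oscillator with frequency $W_\pm(t)$. For a single such oscillator they computed the transition $n\to n+2$, both perturbatively and exactly. In the revised version of a companion paper [2] they showed that the squeezing factor of the Dyson map only selects a unitary frame, and they introduced an independent cavity drive, which they analysed for spin $1/2$. Neither work estimates how far an RPA amplitude is from the amplitude of the many-fermion system.

Here we address this question. It requires first a treatment of both branches together, because the RPA eigenvectors move when the parameters are modulated. This changes the selection rule and the resonance condition of [1]. Our main concern is then the passage from the RPA back to finite shell degeneracy $2\Omega$.

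The underlying model [3] couples one boson to the particle-hole excitations between two shells. In the Holstein-Primakoff representation [4] these excitations become a second boson $a$, and the RPA discards the Pauli blocking factor $\sqrt{1-a^\dagger a/2\Omega}$. The customary condition for this step, also imposed in [1], is $\langle a^\dagger a\rangle\ll2\Omega$. At a parametric resonance the occupation grows like $e^{2\mu T}$, so that the condition is violated at the Ehrenfest time $T_E=\log(2\Omega)/2\mu$.

Approximations of the state by the quadratic dynamics and its corrections are well understood [5, 6, 7], but they cannot extend beyond $T_E$. Descriptions of the spreading wave packet use states of WKB type instead [8, 9]. For return amplitudes, the theory of scars suggests that the linearised motion suffices until homoclinic orbits come back [10]. Rigorous results in this direction concern, for instance, quantised linear maps of the torus [11] and time-independent Schrödinger operators with a potential barrier [12, 13]. In quantum optics, the limits of the parametric approximation have been studied in [14], and moments of the time-independent trilinear Hamiltonian have recently been resummed through depletion and return [15].

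The new result of this paper is a bound on individual amplitudes of the driven nonlinear system that holds to all orders and well beyond $T_E$. At resonance its leading order reads

$$
P^{\Omega}_{m\leftarrow n}(T)=P^{\rm RPA}_{m\leftarrow n}(T)\left[1+O\!\left(\frac{T}{\Omega}\right)\right],\qquad T_1\le T\le(1-\varepsilon)\,2T_E, \tag{1.1}
$$

for every fixed allowed channel, with $T_1$ independent of $\Omega$. In the second half of this interval the RPA state is asymptotically orthogonal to the true state, and the probabilities are small as powers of $1/\Omega$. We obtain (1.1) by treating the equations of motion of time-ordered correlation functions as a boundary value problem. We also prove that the factor 2 is optimal.

Section 2 sets up the model at finite degeneracy. Section 3 contains the RPA amplitudes for the coupled branches. In section 4 we derive the expansion of the exact amplitudes. In section 5 we apply it to resonant driving and show that it is sharp. Section 6 contains our conclusions.

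## 2 Non-Hermitian Schütte-Da Providência model at finite degeneracy

With $\hbar=1$ and time-dependent complex coefficients, the Hamiltonian and the Dyson map of [1] are

$$
H=\omega_fS_0+\omega_bN_b+\alpha S_+b^\dagger+\beta S_-b,\qquad
\eta=\Sigma\,e^{\gamma N_b}e^{\delta S_0},\qquad \Sigma=e^{\kappa(b^{\dagger2}-b^2)/2}. \tag{2.1}
$$

Here $N_b=b^\dagger b$, and $S_0,S_\pm$ act in the multiplet of quasi-spin $\Omega$ that contains the filled lower shell. Suppose that $\kappa$, $A_f=\omega_f+i\dot\delta$ and $A_b=\omega_b+i\dot\gamma$ are real and that $\beta=\alpha^*e^{2\,{\rm Re}(\gamma+\delta)}$. Then $h=\eta H\eta^{-1}+i\dot\eta\eta^{-1}$ is Hermitian. As observed in [2], it can be written as

$$
h=\Sigma\tilde h\Sigma^\dagger+i\dot\Sigma\Sigma^\dagger,\qquad
\tilde h=A_fS_0+A_bN_b+gS_+b^\dagger+g^*S_-b,\qquad g=\alpha e^{\gamma+\delta}. \tag{2.2}
$$

The propagators are therefore related by $U(T,0)=\Sigma(T)\tilde U(T,0)\Sigma^\dagger(0)$. The cavity model of [2] is $\tilde h+i\chi(t)(b^{\dagger2}-b^2)/2$. We work in the Hermitian frame, whose amplitudes equal those of $H$ in the metric $\eta^\dagger\eta$.

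We set $N:=2\Omega$ and, as in [1], keep $G:=\sqrt N g$ fixed as $N$ grows. We substitute $S_0=n_a-\Omega$ and $S_+=a^\dagger\sqrt{N-n_a}$, where $n_a=a^\dagger a$. Up to a multiple of the identity, each of the above Hermitian Hamiltonians becomes $h_0+V$ with

$$
h_0=A_fn_a+h_b+a^\dagger\ell+\ell^\dagger a,\qquad
V=a^\dagger\phi(n_a)\,\ell+{\rm h.c.},\qquad
\phi(n)=\sqrt{(1-n/N)_+}-1. \tag{2.3}
$$

The operator $h_b(t)$ is a Hermitian quadratic form in $b,b^\dagger$, and $\ell(t)$ is a linear form in $b,b^\dagger$. For example, $\ell=Gb^\dagger$ for $\tilde h$. In general we allow arbitrary forms with continuous coefficients. The RPA Hamiltonian is $h_0$. The positive part in $\phi$ extends $h_0+V$ to the whole two-boson Fock space, in which the physical subspace $n_a\le N$ is invariant.

We use the norms

$$
\|\psi\|_p:=\|\mathcal N^{p/2}\psi\|,\qquad \mathcal N:=1+n_a+N_b,\qquad p=0,1,2,\ldots. \tag{2.4}
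$$

Every Hamiltonian below is symmetric. Both it and its commutator with $\mathcal N$ are bounded from $\|\cdot\|_{p+2}$ to $\|\cdot\|_p$ for all $p$, continuously in time. Under these conditions there is a unique unitary propagator that preserves all the norm domains [16, Theorem 1.2]. This justifies the differentiations that follow. We write $U$ and $U_0$ for the propagators of $h_0+V$ and $h_0$.

## 3 RPA transition probabilities for two coupled branches

### 3.1 General amplitudes

Let $x=(a,b,a^\dagger,b^\dagger)^T$ and define the matrix $\mathsf A(t)$ by $i[h_0,x]=\mathsf Ax$. Then

$$
U_0^\dagger(t,s)\,x\,U_0(t,s)=M(t,s)\,x,\qquad \partial_tM=\mathsf AM. \tag{3.1}
$$

Like every Bogoliubov matrix, $M$ satisfies $\|M^{-1}\|=\|M\|$ and preserves the indefinite RPA norm

$$
\sigma(y)=|y_1|^2+|y_2|^2-|y_3|^2-|y_4|^2. \tag{3.2}
$$

We specify the phonons $(\Gamma_1,\Gamma_2,\Gamma_1^\dagger,\Gamma_2^\dagger)^T$ at the initial and final times as $M_{\rm in}x$ and $M_{\rm out}x$, with Bogoliubov matrices $M_{\rm in},M_{\rm out}$. The standard choice is the set of instantaneous RPA phonons of $h_0(0)$ and $h_0(T)$. For occupation numbers $n=(n_1,n_2)$ and $m=(m_1,m_2)$ we define

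$$
A^\Omega_{m\leftarrow n}={}_{\rm out}\langle m|U(T,0)|n\rangle_{\rm in},\qquad
A^{\rm RPA}_{m\leftarrow n}={}_{\rm out}\langle m|U_0(T,0)|n\rangle_{\rm in}, \tag{3.3}
$$

and $P=|A|^2$. The components of these states with $n_a>N$ are smaller than any power of $1/N$. Projecting them out does not affect the estimates below.

Let $(\mathsf u,\mathsf v)$ be the upper two $2\times2$ blocks of $M_{\rm out}M(T,0)M_{\rm in}^{-1}$. The kernel of a Bogoliubov transformation [17] gives all RPA amplitudes at once,

$$
\sum_{m,n}A^{\rm RPA}_{m\leftarrow n}\frac{z^mw^n}{\sqrt{m!\,n!}}
=Z_0\exp\!\Big[\tfrac12z^T\mathsf v\bar{\mathsf u}^{-1}z+w^T\bar{\mathsf u}^{-1}z-\tfrac12w^T\bar{\mathsf u}^{-1}\bar{\mathsf v}w\Big], \tag{3.4}
$$

where $Z_0$ is the vacuum amplitude and $|Z_0|=|\det\mathsf u|^{-1/2}$.

### 3.2 Selection rule and resonance condition

Consider now the Hamiltonian $h$ in (2.2). Its instantaneous phonons are the $\Sigma$-conjugates of those of $\tilde h+i\dot\kappa(b^{\dagger2}-b^2)/2$, so that all factors $\Sigma$ cancel in (3.3). Hence the probabilities depend on the function $\kappa(t)$ only through $\dot\kappa(0)$ and $\dot\kappa(T)$. A modulation of $\kappa$ in the interior of the interval has no effect on them.

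When these two values vanish we may set $\kappa=0$. Write $G=|G|e^{i\varphi}$ and $\omega=A_f+A_b$, and assume $\omega>2|G|$. The instantaneous phonons are

$$
\Gamma_1=a\cosh\vartheta+e^{i\varphi}b^\dagger\sinh\vartheta,\qquad
\Gamma_2=b\cosh\vartheta+e^{i\varphi}a^\dagger\sinh\vartheta,\qquad
\tanh2\vartheta=\frac{2|G|}{\omega}. \tag{3.5}
$$

They obey $[\Gamma_j,h_0]=w_j\Gamma_j$ with

$$
w_{1,2}=\tfrac12\left[\nu\pm(A_f-A_b)\right],\qquad \nu=\sqrt{\omega^2-4|G|^2}. \tag{3.6}
$$

The frequencies $W_\pm$ of [1] are the moduli of $w_1,w_2$. The charge

$$
Q=N_b-n_a=\Gamma_2^\dagger\Gamma_2-\Gamma_1^\dagger\Gamma_1
$$

commutes with both $h_0$ and $V$. Thus $q:=n_2-n_1$ is conserved, and the transition $n\to n+2$ within a single branch has probability zero, in the RPA and for every $\Omega$. For the protocols in [1], which have $\dot\kappa\ne0$ at the ends, such a transition can arise only from the choice of basis at these two instants.

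Charge conservation makes $\mathsf u$ diagonal and $\mathsf v$ off-diagonal. Their nonzero entries have moduli $|u|$ and $|v|$, with $|u|^2-|v|^2=1$. Put $R=|v/u|^2$, and let $k\le l$ be the numbers $\min(n_1,n_2)$ and $\min(m_1,m_2)$ in increasing order. Expanding (3.4) gives, for $m_2-m_1=q$,

$$
|A^{\rm RPA}_{m\leftarrow n}|=R^{\frac{l-k}2}(1-R)^{\frac{|q|+1}2}\sqrt{k!\,(k+|q|)!\,l!\,(l+|q|)!}\;
\left|\sum_{j=0}^k\frac{(-R)^{k-j}(1-R)^j}{j!\,(j+|q|)!\,(k-j)!\,(l-j)!}\right|.
$$

The sum is a Jacobi polynomial, and we recover the known $SU(1,1)$ matrix elements [18],

$$
P^{\rm RPA}_{m\leftarrow n}=\frac{k!\,(l+|q|)!}{l!\,(k+|q|)!}\,R^{\,l-k}(1-R)^{|q|+1}\Big[P_k^{(l-k,|q|)}(1-2R)\Big]^2. \tag{3.7}
$$

For $G>0$, differentiating (3.5) in the Heisenberg picture gives $\dot\Gamma_1=-iw_1\Gamma_1+\dot\vartheta\,\Gamma_2^\dagger$ and $\dot\Gamma_2^\dagger=iw_2\Gamma_2^\dagger+\dot\vartheta\,\Gamma_1$. After removing the dynamical phases we obtain

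$$
\dot u=\dot\vartheta\,e^{i\Phi}v^*,\qquad \dot v=\dot\vartheta\,e^{i\Phi}u^*,\qquad
\Phi(t)=\int_0^t\nu\,ds,\qquad \dot\vartheta=\frac{\omega\dot G-G\dot\omega}{\nu^2}, \tag{3.8}
$$

with $u(0)=1$ and $v(0)=0$. The nonadiabatic coupling therefore connects the two branches. The single-oscillator coupling $\dot W_j/W_j$ of [1] results from treating the canonical variables of each branch as independent of time, which (3.5) does not permit.

To first order $v\simeq\int_0^T\dot\vartheta e^{i\Phi}dt$, so that a weak modulation of $\delta$ resonates at $\nu=w_1+w_2$. For the mean parameters of figure 1 in [1], namely $A_f=0$, $A_b=1$ and $G=0.25e^{0.2}$, the frequency $w_1$ is negative. The resonance then lies at $W_+-W_-\simeq0.79$, rather than at $2W_+\simeq1.79$.

## 4 Transition amplitudes: RPA and exact

We return to the general Hamiltonian (2.3). We assume that there are constants $K\ge1$ and $\mu\ge0$ with the following properties on $[0,T]$.

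1. The coefficients of $\ell(t)$ and the norms of $M_{\rm in},M_{\rm out}$ are at most $K$.
2. $\|M(t,s)\|\le Ke^{\mu|t-s|}$.
3. There is a projection $\Pi$ on $\mathbb C^4$ such that

$$
\|M(t,0)\Pi M(0,s)\|\le K\quad(s\le t),\qquad
\|M(t,0)(1-\Pi)M(0,s)\|\le K\quad(t\le s). \tag{4.1}
$$

Condition 3 is an ordinary dichotomy in the sense of [19]. Conditions 2 and 3 concern only the linear RPA equations. If $M$ is bounded, they hold with $\mu=0$ and $\Pi=1$.

They also hold, with $K$ independent of $T$, for every periodic protocol with diagonalisable monodromy. In that case $M(t,0)$ is a periodic matrix times $e^{t\mathsf B}$ with $\mathsf B$ diagonalisable. We take for $\mu$ the largest real part of an eigenvalue of $\mathsf B$, and for $\Pi$ the spectral projection onto the eigenvalues with nonpositive real part.

We fix $0<\varepsilon<1$ and consider all durations for which

$$
\tau E\le N^{-\varepsilon},\qquad \tau:=\frac{1+T}{N},\qquad E:=e^{\mu T}. \tag{4.2}
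$$

Throughout, $N$ is sufficiently large. Constants $C$ may depend on $K$, on $\varepsilon$ and on fixed integers such as $m$, $n$ and the orders of expansions, but not on $N$ or $T$. The symbol $O(N^{-\infty})$ denotes a quantity bounded in this sense by every power of $1/N$.

### 4.1 Growth of the occupation numbers

We first freeze the Pauli factor above the level

$$
L:=\left\lfloor\frac{N}{2+2T}\right\rfloor,\qquad\text{for which}\qquad \frac{TL}{N}\le\frac12,\qquad \frac EL\le4N^{-\varepsilon}. \tag{4.3}
$$

Let $V_L$ be $V$ with $\phi$ replaced by $\phi_L(n):=\phi(\min(n,L))$. For $0\le\lambda\le1$, let $U_\lambda$ be the propagator of $h_0+\lambda V_L$. All estimates will be uniform in $\lambda$.

We say that an operator $X$ has order $d$ and size $c$ if $\|X\psi\|_p$ and $\|X^\dagger\psi\|_p$ are at most $C_p\,c\,\|\psi\|_{p+d}$ for all $p$. The components of $x$ have order 1 and size 1.

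Since $L\le N/2$, we have $|\phi_L|\le L/N$. The increments $\phi_L(n+1)-\phi_L(n)$ are bounded by $1/N$ and vanish for $n\ge L$. Hence the operators

$$
[a,a^\dagger\phi_L(n_a)]=(n_a+1)\phi_L(n_a)-n_a\phi_L(n_a-1),
$$

$$
[a^\dagger\phi_L(n_a),a^\dagger]=a^{\dagger2}\big[\phi_L(n_a+1)-\phi_L(n_a)\big]
$$

have order 0 and size $L/N$. It follows that each $[V_L,x_j]$ has order 1 and size $L/N$.

Let $w$ be a product of $p$ components of $x$. By (3.1), the operator $w(t,s):=U_0^\dagger(t,s)wU_0(t,s)$ is a combination of such products with coefficients bounded by $Ce^{p\mu|t-s|}$. Differentiating $U_\lambda(t,s')w(t,s')U_\lambda(s',s)$ with respect to $s'$ gives

$$
wU_\lambda(t,s)=U_\lambda(t,s)w(t,s)+i\lambda\int_s^tds'\,U_\lambda(t,s')\,[V_L(s'),w(t,s')]\,U_\lambda(s',s).
$$

The norm $\|\psi\|_p$ is equivalent to $\max_w\|w\psi\|$, as one sees by summing $\|w\psi\|^2$ over products of creation operators. For $t\ge s$ we therefore have

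$$
\|U_\lambda(t,s)\psi\|_p\le Ce^{p\mu(t-s)}\|\psi\|_p+\frac{CL}{N}\int_s^tds'\,e^{p\mu(t-s')}\|U_\lambda(s',s)\psi\|_p.
$$

The case $t<s$ is identical. Gronwall's inequality and (4.3) yield

$$
\|U_\lambda(t,s)\psi\|_p\le Ce^{p\mu|t-s|}\|\psi\|_p. \tag{4.4}
$$

Next we show that the cutoff does not affect the amplitudes. For any integer $J\geq1$ we have $|\phi-\phi_L|\le(n/L)^J$, so that $V-V_L$ has order $2J+2$ and size $L^{-J}$. Duhamel's formula and (4.4) give

$$
\big\|[U(T/2,0)-U_1(T/2,0)]\,|n\rangle_{\rm in}\big\|\le CTL^{-J}E^{J+1}\le CN^{1-\varepsilon J}.
$$

The same bound holds for $|m\rangle_{\rm out}$ propagated backwards from $T$ to $T/2$. Taking the scalar product at the midpoint, a familiar device in semiclassical analysis, we obtain

$$
A^\Omega_{m\leftarrow n}={}_{\rm out}\langle m|U_1(T,0)|n\rangle_{\rm in}+O(N^{-\infty}). \tag{4.5}
$$

Finally, we expand the square root,

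$$
V_L=\sum_{j=1}^{J-1}N^{-j}V_j+R_J,\qquad
V_j=(-1)^j\binom{1/2}{j}a^\dagger n_a^j\,\ell+{\rm h.c.} \tag{4.6}
$$

The corresponding remainder of $\phi_L(n)$ is at most $C(n/L)^J$. For $n\le L$ this is Taylor's theorem, and for $n>L$ each term obeys the bound separately. Thus $R_J$ has order $2J+2$ and size $L^{-J}$.

### 4.2 Time-ordered correlation functions

For $T\ge s_1\ge\dots\ge s_r\ge0$ we define

$$
\langle X_1(s_1)\cdots X_r(s_r)\rangle_\lambda:={}_{\rm out}\langle0|U_\lambda(T,s_1)X_1U_\lambda(s_1,s_2)\cdots X_rU_\lambda(s_r,0)|0\rangle_{\rm in}.
$$

Factors at unordered times are understood to be time-ordered. Suppose that $X_j$ has order $d_j$ and size $c_j$. We cut the product at $T/2$ and apply (4.4) to both halves. The Cauchy-Schwarz inequality then gives

$$
|\langle X_1(s_1)\cdots X_r(s_r)\rangle_\lambda|\le C\prod_jc_jE^{d_j/2}. \tag{4.7}
$$

Let $F_d$ be the supremum of the moduli of all correlation functions with $d$ factors, each a component of $x$. Then $F_0=|Z_\lambda|$, where $Z_\lambda:=\langle1\rangle_\lambda$, and we put $F_{-1}=0$. The bound $F_d\le CE^{d/2}$ from (4.7) is far too weak for our purpose. We improve it by means of the equations of motion.

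Fix $d-1$ factors and insert the vector $x$ at a variable time $s$. Call the resulting vector of correlation functions $y(s)\in\mathbb C^4$. Between the fixed times it satisfies the Schwinger-Dyson equation

$$
\dot y=\mathsf Ay+\rho(s),\qquad \rho(s)=i\lambda\big\langle[V_L,x](s)\cdots\big\rangle_\lambda, \tag{4.8}
$$

where the dots denote the fixed factors. When $x$ passes a fixed factor, $y$ jumps by a canonical commutator times a correlation function with $d-2$ factors. Coincident times simply produce successive jumps. Let $\|\rho\|_1$ be $\int_0^T|\rho|\,ds$ plus the sum of the moduli of the jumps, and let $Y:=\sup|y|$.

Write $y(0)$ and $y(T)$ for the values with $x$ next to the initial and the final vacuum, respectively. The first two components of $M_{\rm in}y(0)$ vanish, as do the last two components of $M_{\rm out}y(T)$. Therefore

$$
\sigma(y(0))\le-K^{-2}|y(0)|^2,\qquad \sigma(y(T))\ge K^{-2}|y(T)|^2.
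$$

The homogeneous equation conserves $\sigma$, so that $\sigma(y(T))-\sigma(y(0))\le2Y\|\rho\|_1$. Combining these inequalities gives

$$
|y(0)|+|y(T)|\le2K\sqrt{Y\|\rho\|_1}. \tag{4.9}
$$

We now integrate $\Pi M(0,s)y(s)$ forwards from $0$ and $(1-\Pi)M(0,s)y(s)$ backwards from $T$. By (4.1),

$$
Y\le K\big(|y(0)|+|y(T)|+\|\rho\|_1\big)\le\tfrac12Y+(2K^4+K)\|\rho\|_1.
$$

Hence

$$
Y\le6K^4\|\rho\|_1. \tag{4.10}
$$

No exponential factor appears in (4.10), even though the initial value problem may be unstable.

The commutator $[V_j,x]$ is a sum of products of $2j+1$ linear factors. The commutator $[R_J,x]$ has order $2J+3$ and size $L^{-J}$. We insert (4.6) into (4.8) and estimate the remainder by (4.7). For $d\ge1$, (4.10) becomes

$$
F_d\le CF_{d-2}+C\sum_{j=1}^{J-1}\tau^jF_{d+2j}+CN^{1-\varepsilon J}E^{d/2}. \tag{4.11}
$$

This hierarchy implies, for all integers $k,d\ge0$,

$$
F_d\le C_{k,d}\left(|Z_\lambda|+N^{-k\varepsilon}E^{d/2}\right). \tag{4.12}
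$$

For $k=0$ this follows from (4.7). Assume that it holds for some $k$ and all $d$. Then (4.2) gives, for $j\ge1$,

$$
\tau^jF_{d+2j}\le C\left(|Z_\lambda|+N^{-(k+1)\varepsilon}E^{d/2}\right).
$$

The last term of (4.11) obeys the same bound when $J\ge k+1+1/\varepsilon$. An induction on $d$, starting from $F_{-1}=0$ and $F_0=|Z_\lambda|$, now proves (4.12) for $k+1$. Since $E\le N$ and $k$ is arbitrary, we conclude that

$$
F_d\le C|Z_\lambda|+O(N^{-\infty}). \tag{4.13}
$$

### 4.3 Expansion around the RPA amplitude

Differentiation with respect to $\lambda$ inserts $-i\int_0^Tds\,V_L(s)$ into a correlation function. From (4.6), (4.7) and (4.13) we get

$$
|\partial_\lambda Z_\lambda|\le C\tau|Z_\lambda|+O(N^{-\infty}).
$$

By (3.4) we also have

$$
|Z_0|\ge\|\mathsf u\|^{-1}\ge K^{-3}E^{-1}\ge K^{-3}N^{-1}.
$$

Gronwall's inequality therefore gives $|Z_\lambda|\le C|Z_0|$, and every $O(N^{-\infty})$ term can be absorbed. In particular,

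$$
F_d\le C|Z_0|\qquad\text{for all }\lambda\in[0,1]. \tag{4.14}
$$

A correlation function with a fixed number of linear factors and $k$ factors $V_L$ is consequently bounded by $CN^{-k}|Z_0|$. To see this, expand each $V_L$ by (4.6). The polynomial terms are controlled by (4.14). For the other terms we use (4.7), in which each $N^{-j}V_j$ contributes at most $CE$ and each $R_J$ at most $CN^{-\varepsilon J}E$. They are negligible when $J$ is large.

Write $|n\rangle_{\rm in}=\mathcal O_n|0\rangle_{\rm in}$ and ${}_{\rm out}\langle m|={}_{\rm out}\langle0|\mathcal O'_m$, where $\mathcal O_n$ and $\mathcal O'_m$ are products of linear factors. The function $A_\lambda:=\langle\mathcal O'_m(T)\mathcal O_n(0)\rangle_\lambda$ then satisfies

$$
|\partial_\lambda^kA_\lambda|\le C\tau^k|Z_0|. \tag{4.15}
$$

We apply Taylor's theorem between $\lambda=0$ and $\lambda=1$, insert (4.6) and collect powers of $1/N$. The coefficients are $A^{(0)}=A^{\rm RPA}_{m\leftarrow n}$ and

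$$
A^{(j)}=\sum_{k=1}^j\frac{(-i)^k}{k!}\sum_{\substack{j_1+\dots+j_k=j\\ j_1,\dots,j_k\ge1}}\int_{[0,T]^k}d^ks\,
\big\langle\mathcal O'_m(T)V_{j_1}(s_1)\cdots V_{j_k}(s_k)\mathcal O_n(0)\big\rangle_0. \tag{4.16}
$$

They are independent of $\Omega$ and can be evaluated within the RPA by Wick's theorem. By (4.14) they obey $|A^{(j)}|\le C(1+T)^j|Z_0|$. Using (4.5), we arrive at our main result.

*Assume conditions 1–3. For all fixed $m$, $n$, $r\ge1$ and $0<\varepsilon<1$ there is a constant $C=C(K,\varepsilon,m,n,r)$ such that, for all sufficiently large $\Omega$,*

$$
\left|A^\Omega_{m\leftarrow n}(T)-\sum_{j=0}^{r-1}\frac{A^{(j)}(T)}{(2\Omega)^j}\right|
\le C\left(\frac{1+T}{2\Omega}\right)^r|Z_0(T)|
\quad\text{whenever}\quad(1+T)e^{\mu T}\le(2\Omega)^{1-\varepsilon}. \tag{4.17}
$$

For $r=1$ this gives $|P^\Omega_{m\leftarrow n}-P^{\rm RPA}_{m\leftarrow n}|\le C\tau|Z_0|^2$. The error is measured against the RPA vacuum amplitude, which decays exponentially at resonance. For $\mu=0$ the expansion holds up to times of order $\Omega^{1-\varepsilon}$. We have used neither weak driving nor a conservation law, so that (4.17) includes the cavity drive and protocols with $\dot\kappa\ne0$ at the ends.

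## 5 Resonant driving

We now consider periodic protocols of the type treated in section 3.2, with $\mu>0$ and the phonons (3.5). We first deduce a relative error bound in every channel, and then show that (4.17) is sharp.

### 5.1 Relative accuracy in all channels

The equations for $(a,b^\dagger)$ close among themselves. Their monodromy is a phase times a hyperbolic $SU(1,1)$ matrix and is therefore diagonalisable. Floquet's theorem shows that $|u|=|Z_0|^{-1}$ lies between two constant multiples of $e^{\mu T}$. For $q\ne0$ the amplitude in (3.7) is much smaller than $Z_0$, so that (4.17) needs a refinement.

Consider $\langle x_j(s)x_k(s')\rangle_0$ with $s\ge s'$. We use (3.1) to move the first factor to time $T$ and the second to time $0$, and express them through the phonons. Only the term ${}_{\rm out}\langle0|\Gamma^{\rm out}U_0\Gamma^{{\rm in}\dagger}|0\rangle_{\rm in}$ survives. By (3.4),

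$$
\left|\frac{\langle x_j(s)x_k(s')\rangle_0}{Z_0}\right|\le\frac{Ce^{\mu(T-s)}e^{\mu s'}}{|u|}\le Ce^{-\mu(s-s')}. \tag{5.1}
$$

In the Wick expansion of (4.16), each nonzero contraction joins two factors of opposite charge $Q$. The vertices $V_j$ are neutral and $\mathcal O_n$ has charge $q$. Hence at least $|q|$ contractions cross every intermediate time, and their total length is at least $|q|T$. With (5.1) this gives

$$
|A^{(j)}|\le C(1+T)^j|u|^{-|q|-1}.
$$

We choose $r\ge1+|q|/\varepsilon$ in (4.17). Then $\tau^{r-1}\le N^{-|q|}\le C|u|^{-|q|}$, and therefore

$$
|A^\Omega_{m\leftarrow n}-A^{\rm RPA}_{m\leftarrow n}|\le C\tau\,(1-R)^{(|q|+1)/2}. \tag{5.2}
$$

As $T$ grows, $R\to1$ and the Jacobi polynomial in (3.7) tends to $(-1)^k\binom{k+|q|}{k}\ne0$. Thus (5.2) is a relative bound once $T$ exceeds a value $T_1$ independent of $\Omega$. This proves (1.1), since $\mu T\le(1-\varepsilon)\log N$ implies (4.2) with $\varepsilon/2$ for large $N$.

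For comparison, $U_0(T,0)|0\rangle_{\rm in}$ has a geometric distribution in $n_a$ with mean of order $e^{2\mu T}$. Its weight in the physical subspace is at most $CNe^{-2\mu T}$, which tends to zero for $T\ge(1+\varepsilon)T_E$. The RPA state is then asymptotically orthogonal to the exact one, while each fixed transition probability remains correct.

### 5.2 Phase-driven transitions and optimality

Take $A_f$ and $A_b$ constant with $\omega>2\mu$, and let

$$
G(t)=\mu e^{-i\omega t}. \tag{5.3}
$$

This corresponds to a phase of the Dyson map that is linear in time. The instantaneous RPA is stable at all times, and the Floquet exponent is $\mu$. We take $\Omega$ to be an integer.

The propagator is $U(T,0)=e^{-iT(A_fn_a+A_bN_b)}e^{-is\mathsf J}$ with $s=\mu T$. On the states $|k\rangle$ with $n_a=N_b=k$ we have

$$
\mathsf J|k\rangle=e_{k+1}|k+1\rangle+e_k|k-1\rangle,\qquad e_k=k\sqrt{\big(1-(k-1)/N\big)_+}.
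$$

The amplitude between the instantaneous RPA vacua is

$$
f_\Omega(s)=\langle\psi|e^{-is\mathsf J}|\psi\rangle,\qquad
|\psi\rangle=\frac1{\cosh\vartheta}\sum_{k\ge0}\zeta_0^k|k\rangle,\qquad \zeta_0=-\tanh\vartheta. \tag{5.4}
$$

In the RPA, where $e_k=k$, direct substitution shows that the evolved state is

$$
\frac{\sum_k\zeta(s)^k|k\rangle}{\cosh\vartheta\,(\cosh s+i\zeta_0\sinh s)},\qquad
\zeta(s)=\frac{\zeta_0\cosh s-i\sinh s}{\cosh s+i\zeta_0\sinh s}.
$$

The RPA amplitude $f_0=Z_0$ therefore satisfies

$$
f_0(s)=\frac1{\cosh s-i\sinh2\vartheta\,\sinh s},\qquad
\int_{-\infty}^\infty f_0(s)\,ds=\frac\pi{\cosh2\vartheta}. \tag{5.5}
$$

To find the first correction we set $\zeta=\zeta(s')$ and $\xi=\zeta(s-s')$. Summing the geometric series in (4.16) gives

$$
\frac{A^{(1)}}{f_0}=i\int_0^sds'\,\frac{\zeta\xi(\zeta+\xi)}{(1-\zeta\xi)^2}=-\frac s2+O(1).
$$

The last step uses that $|\zeta(s')|<1$ and that $\zeta(s')\to-i$ exponentially fast. By (4.17) with $r=2$,

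$$
\frac{P^\Omega_{0\leftarrow0}}{P^{\rm RPA}_{0\leftarrow0}}=1-\frac{\mu T}{2\Omega}+O\!\left(\frac1\Omega\right). \tag{5.6}
$$

The error in (1.1) is thus attained.

We turn to the time scale. The operator $\mathsf J$ has an exact zero mode $z$, supported on even $k\le N$. Solving $e_{2j}z_{2j}=-e_{2j-1}z_{2j-2}$ with $z_0=1$ gives

$$
z_{2j}=(-1)^jc_j\sqrt{\frac{c_{\Omega-j}}{c_\Omega}},\qquad
c_j=4^{-j}\binom{2j}j=\frac{1+O(1/j)}{\sqrt{\pi j}}. \tag{5.7}
$$

For $j\le\Omega/2$ we have $c_{\Omega-j}/c_\Omega=1+O(j/\Omega)$. The terms with $j>\Omega/2$ contribute $O(\Omega^{-1/2})\sum_{l\le\Omega}c_l=O(1)$ to the squared norm. Hence

$$
\|z\|^2=\frac{\log N}{\pi}+O(1).
$$

The components $z_{2j}$ are uniformly bounded, and $\sum_jc_j(-\zeta_0^2)^j=(1+\zeta_0^2)^{-1/2}$. Dominated convergence gives $|\langle z|\psi\rangle|^2\to1/\cosh2\vartheta$. The spectral measure $\varrho$ of $\mathsf J$ in the state $\psi$ therefore has an atom

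$$
\varrho(\{0\})\ge\frac{\pi+o(1)}{\cosh2\vartheta\,\log N}. \tag{5.8}
$$

Let $S=(1+\varepsilon)\log N$. Positivity of the Fejér kernel implies

$$
\int_{-S}^Sds\left(1-\frac{|s|}S\right)f_\Omega(s)
=S\int d\varrho(e)\left[\frac{\sin(eS/2)}{eS/2}\right]^2
\ge\frac{(1+\varepsilon)\pi+o(1)}{\cosh2\vartheta}. \tag{5.9}
$$

For $|s|\le(1-\varepsilon)\log N$, equation (4.17) and $f_\Omega(-s)=f_\Omega(s)^*$ give $f_\Omega=f_0\,[1+O(\log N/N)]$. By (5.5), this range contributes $\pi/\cosh2\vartheta+o(1)$ to (5.9).

The remaining range must supply the excess $\varepsilon\pi/\cosh2\vartheta+o(1)$. The integral of the weight $1-|s|/S$ over it is at most $4\varepsilon^2\log N$. Thus, for all large $\Omega$, there is a time with $|T/2T_E-1|\le\varepsilon$ at which

$$
|A^\Omega_{0\leftarrow0}(T)|\ge\frac1{2\varepsilon\cosh2\vartheta\,\log(2\Omega)},\qquad\text{whereas}\qquad
|A^{\rm RPA}_{0\leftarrow0}(T)|\le\frac2{(2\Omega)^{1-\varepsilon}}. \tag{5.10}
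$$

At this time the exact amplitude exceeds the RPA amplitude by a diverging factor. No finite number of corrections can repair this, since $|A^{(j)}|\le C(1+T)^j|Z_0|$ by Wick's theorem and (5.1). The exponent $1-\varepsilon$ in (4.17) therefore cannot be replaced by any number larger than one.

## 6 Conclusion

We have related the RPA transition amplitudes of the driven Schütte-Da Providência model to those of the many-fermion system. Within the RPA the two branches cannot be evolved separately. Apart from effects of the basis at the end points, the Dyson map excites one phonon in each branch. The probabilities are given by (3.7), and a weak modulation resonates at $w_1+w_2$.

At finite degeneracy we have proved the expansion (4.17), which holds to all orders and for general quadratic driving of the boson. At resonance it replaces the customary requirement of an RPA occupation small compared with $\Omega$ by an occupation of at most $\Omega^{2-\varepsilon}$, for any fixed channel. The phase-driven protocol shows that the relative error $T/\Omega$ and the time $2T_E$ are both optimal.

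The result is asymptotic. We have not evaluated its constants, so it provides no numerical error bar at the values $\Omega=20$ and $25$ used in [1]. It also does not cover phonon numbers that grow with $\Omega$, or long times at the edge of a resonance zone, where the monodromy has a Jordan block. Within these limits, the RPA predicts individual collective transitions for twice as long as the low-occupation condition allows.
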